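# Multifractality of solutions to stochastic variational inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that convex gradient flows driven by additive Gaussian noise can have multifractal stationary states. More precisely, we study the one-dimensional stochastic total variation flow and its one-sided counterpart, a Wiener process reflected in the set of monotone functions. The noise is white in time and fractional in space, with Hurst index $H\in(0,1)$. For both equations and all $H$, the structure functions of every stationary solution scale anomalously, and its derivative is a singular measure carried by a set of dimension less than one. For the reflected equation we derive an exact scaling law and compute the exponents to first order in $H$. They obey the log-normal law $\zeta_q=q-Hq(q-1)+o(H)$ of Kolmogorov and Obukhov. This holds for $0<q\le1$ for the solution, and for all $q>0$ for its inverse function.

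## 1. Introduction

This paper is concerned with the small-scale structure of solutions to stochastic gradient flows
$$dX_t\in-\partial\varphi(X_t)\,dt+dW_t \tag{1.1}$$
in $L^2(0,1)$. Here $\varphi$ is convex and lower semicontinuous, and $W$ is a trace class Wiener process which, in space, is a periodic fractional Brownian motion of Hurst index $H\in(0,1)$. Two singular potentials are treated. The first gives the stochastic total variation flow on the circle,
$$dX_t\in\partial_x\operatorname{sgn}(\partial_xX_t)\,dt+dW_t. \tag{1.2}$$
The second is the convex indicator function of $\mathcal K:=\{u\text{ non-decreasing},\ u(1-)\le u(0+)+1\}$ and gives the reflected equation
$$dX_t\in-\partial I_{\mathcal K}(X_t)\,dt+dW_t. \tag{1.3}$$
Equation (1.3) is the one-sided version of (1.2). Indeed, on functions with $u(x+1)=u(x)+1$, the potentials $\lambda(|Du|([0,1))-1)$ increase to $I_{\mathcal K}$ as $\lambda\to\infty$, and hence converge in Mosco sense.

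Gess and Tölle [15] develop their stability theory for (1.1) in terms of stochastic variational inequalities (SVI), because solutions may have very little regularity. If the noise and the initial condition take values in $W^{1,2}$, then so does the solution of (1.2). For rougher noise the energy inequality only shows that $DX_t$ is a measure. To the best of our knowledge, the nature of this measure has not been determined. We show that it is singular and multifractal, although the noise is additive, Gaussian and has a single scaling exponent.

For a random periodic measure $\mu\ge0$, define the structure functions
$$S_q(\mu,\ell):=\mathbb E\int_0^1\mu((x,x+\ell])^q\,dx .$$
If $S_q$ behaves like $\ell^{\zeta_q}$ with $\zeta_q$ nonlinear in $q$, one speaks of anomalous scaling, or intermittency [11]. We obtain three results, each valid for every stationary solution $X$.

*Anomalous scaling:* Consider (1.2) or (1.3) with any $H\in(0,1)$. Then $S_1(|DX|,\ell)$ is proportional to $\ell$, while for each $q\in(0,1)$ there is a $\kappa>0$ such that
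$$\ell^{(1+2H)q}\lesssim S_q(|DX|,\ell)\lesssim\ell^{q+\kappa}.$$
Thus the exponents tend to $0$ as $q\to0$, equal $1$ at $q=1$, and exceed $q$ in between. They are not an affine function of $q$. Moreover, $DX$ is almost surely a nonzero measure carried by a set of Hausdorff dimension less than one. In particular $X\notin W^{1,1}$, so that a relaxed formulation of (1.2) cannot be avoided.

*An exact law:* For (1.3), let $F$ be the inverse function of $X$ and $\rho:=DF$. Then $\rho$ is a random probability measure on the circle with quantile function $X$. For all $H\in(0,1)$ we derive an identity in the spirit of Kolmogorov's four-fifths law, which gives
$$S_{2+2H}(\rho,r)\asymp r^2 .$$

*The log-normal law:* For (1.3) and small $H$ we prove that
$$\zeta_q=q-Hq(q-1)+o(H). \tag{1.4}$$
This holds for $\rho$ at all orders $q>0$, and for $DX$ at the orders $0<q\le1$. The limit of small scales is taken first, at fixed $H$. For $\rho$, the correction $-Hq(q-1)$ is correct up to a factor $1+o(1)$ even for $q$ of order $H^{-1/2}$, where it is of order one. As a consequence, $\rho$ has Hausdorff dimension $1-H+o(H)$.

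The parabola (1.4) has the form postulated for turbulence by Kolmogorov and Obukhov [17, 21]. It is the spectrum of Gaussian multiplicative chaos [16] with parameter $\gamma^2=2H$. Here both the parabola and its coefficient are deduced from the equation.

The first result rests on an energy balance weighted by a power of the local energy. It shows that, at each scale, the drift cannot keep the solution close to an affine function. The other two results use that the reflection in (1.3) does not act on functionals of $\rho$. Stationarity then gives an exact identity for the derivative of each moment of $\rho$ with respect to the scale, and we evaluate this identity for small $H$.

We expect (1.4) to hold for (1.2) as well, and for $DX$ at orders $q>1$, but we do not prove this. Our bounds also do not assert that $\log S_q/\log\ell$ converges at fixed $H$.

### 1.1. Overview of known results and comparison

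Well-posedness of the stochastic total variation flow was developed in [3, 4, 14, 15], and its invariant measures were studied in [14]. The derivative of (1.2) is the sign fast diffusion equation of self-organized criticality, for which we refer to [13]. The regularity results in these works concern sufficiently smooth noise. Theorem 4 below describes what happens without this smoothness.

The description of scalar conservation laws by a constraint of monotonicity, and the fact that the constraint is invisible to the inverse function, go back to Brenier [7]. Delarue and Hammersley [9] constructed a stochastic heat equation reflected in a cone of quantile functions. Equation (1.3) is an analogue without the Laplacian. Formally, $F$ solves the stochastic conservation law
$$dF+\partial_y\mathcal W(\circ dt,F)=0,\qquad\partial_x\mathcal W=W,$$
of the type introduced in [18]. Such equations are limits of rank-based diffusions with common noise. For smooth coefficients and non-degenerate idiosyncratic noise, Shkolnikov and Yeung [22] show that the limit measure has a square integrable density. In our setting it is multifractal.

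Among nonlinear SPDE, anomalous scaling is well understood for the forced Burgers equation [10, 6]. There it is caused by shocks, and the exponents $\min(q,1)$ are piecewise linear. Strictly concave exponents were computed for linear transport by random velocity fields in [12, 5], and perturbatively for stochastic shell models in [19]. Apolinário, Chevillard and Mourrat [1] designed a nonlinear SPDE with Gaussian forcing in order to produce multifractal fields, and studied it numerically.

The closest rigorous result that we know of is due to Armstrong and Zahedi [2]. By a renormalization group argument, they prove a log-normal law to leading order in a small exponent for a linear elliptic equation with a self-similar random drift. In comparison, (1.3) is nonlinear and its randomness is purely additive, and our proof uses no induction over scales. On the other hand, our noise acts on all scales, unlike the forcing in [1, 6, 10].

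### 1.2. Structure of the paper

Section 2 constructs the solutions and their stationary laws. Anomalous scaling is proven in Section 3, the exact law in Section 4 and the log-normal law in Section 5. The Appendix collects elementary facts on structure functions.

### 1.3. Notation

We let $\mathcal H:=L^2(0,1)$, with norm $\|\cdot\|$ and scalar product $(\cdot,\cdot)$, and $\mathbb T:=\mathbb R/\mathbb Z$. States of (1.2) are extended periodically to $\mathbb R$, and states of (1.3) are extended by $u(x+1)=u(x)+1$. In both cases $Du$ and $\delta_hu:=u(\cdot+h)-u$ are periodic. Convolutions are taken on $\mathbb R$, and $\gamma_\ell$ is the centered Gaussian density of variance $\ell^2$. For a random periodic function $f$ we set
$$\langle f\rangle:=\mathbb E\int_0^1f(x)\,dx .$$
The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, never depend on the scales $\ell,r$ or on approximation parameters. Unless stated otherwise, they may depend on $H$, on $q$ and on the law of the solution.

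## 2. Generalities on the two equations

Let
$$\mathsf d(h):=\pi^{-1}|\sin\pi h|,\qquad\sigma(h):=\mathsf d(h)^{2H},\qquad\bar\sigma:=\int_0^1\sigma(h)\,dh,$$
and let $W$ be the $\mathcal H$-valued Wiener process with
$$\mathbb E\,W_t(x)W_s(x')=(t\wedge s)\big(\bar\sigma-\sigma(x-x')\big).$$
Thus $W_1$ is a planar fractional Brownian field, restricted to a circle of length one, with its mean removed. It satisfies $\mathbb E|\delta_hW_1(x)|^2=2\sigma(h)\le2|h|^{2H}$. If $f\ne0$ is a Schwartz function with $\int f=0$ and $f_\ell:=\ell^{-1}f(\cdot/\ell)$, then by dominated convergence
$$\lim_{\ell\to0}\ell^{-2H}\,\mathbb E|f_\ell*W_1(x)|^2=-\iint|a-b|^{2H}f(a)f(b)\,da\,db=c_H\int\frac{|\hat f(\xi)|^2}{|\xi|^{1+2H}}\,d\xi>0. \tag{2.1}$$

We write $\varphi(u)=|Du|([0,1))$ for (1.2) and $\varphi=I_{\mathcal K}$ for (1.3). Let $P_n$ be the orthogonal projection onto functions that are constant on the dyadic intervals of length $2^{-n}$. Note that $P_n\mathcal K\subset\mathcal K$.

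In finite dimensions, (1.1) has a unique adapted solution with drift of bounded variation whenever the domain of the potential has nonempty interior [8, 23]. We apply this on $P_n\mathcal H$, with noise $P_nW$ and initial condition $P_nx_0$. Since $\varphi$ is polyhedral on $P_n\mathcal H$, the solution satisfies
$$dX^n_t=\partial_xz_t\,dL_t+P_n\,dW_t, \tag{2.2}$$
where $L$ is continuous and non-decreasing, and $z_t$ is periodic, continuous and affine between grid points. Moreover:

- For (1.2), $L_t=t$, $|z_t|\le1$, and at every jump of $X^n_t$ the function $z_t$ equals the sign of that jump.
- For (1.3), $z_t\le0$, and $z_t=0$ at every jump of $X^n_t$.

In both cases $z_t$ is maximal at upward jumps and minimal at downward jumps. That is,
$$\big(z_t(a)-z_t(b)\big)\,DX^n_t(da)=|z_t(a)-z_t(b)|\,|DX^n_t|(da)\qquad\forall b\in\mathbb R. \tag{2.3}$$
Integration by parts gives
$$(\partial_xz_t,X^n_t-v)\le\varphi(v)-\varphi(X^n_t)\qquad\forall v\in\mathcal H. \tag{2.4}$$

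**Proposition 1.** *Let $x_0\in L^2(\Omega,\mathcal F_0;\mathcal H)$, with values in $\mathcal K$ in the case of (1.3). Then $X^n$ converges in $L^2(\Omega;C([0,T];\mathcal H))$, for every $T>0$, to a Feller Markov process $X$ whose spatial mean is constant in time.*

*Proof.* By (2.4), the drift terms contribute a non-positive amount to $d\|X^n-X^m\|^2$. Itô's formula and the Burkholder–Davis–Gundy inequality give
$$\mathbb E\sup_{t\le T}\|X^n_t-X^m_t\|^2\lesssim\mathbb E\|(P_n-P_m)x_0\|^2+T\,\mathbb E\|(P_n-P_m)W_1\|^2\to0 .$$
For the same reason, $X^n_t$ is pathwise $1$-Lipschitz in $x_0$. Hence the Markov and Feller properties pass to the limit. Finally, $\partial_xz$ and $P_nW$ have mean zero. ∎

**Definition 2.** We call $X$ the *solution* of (1.2) or (1.3), respectively. It is called *stationary* if it has spatial mean zero and the law of $X_t$ does not depend on $t$. For a stationary solution we usually omit the time index.

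Applying Itô's formula and (2.4) to $\|X^n-Z\|^2$ for an Itô process $Z$, and letting $n\to\infty$, shows that $X$ is a continuous SVI solution in the sense of [15].

**Proposition 3.** *Stationary solutions exist. Each of them satisfies $\mathbb E|DX|([0,1))<\infty$. Moreover, if $X^n_0=P_nX_0$ and $\Phi$ is continuous with polynomial growth on $\mathcal H$, then*
$$\mathbb E\,\Phi(X^n_t)\to\mathbb E\,\Phi(X_0)\qquad\text{boundedly in }t\in[0,1]. \tag{2.5}$$

*Proof.* For (1.3), the mean-zero elements of $\mathcal K$ form a compact set and $|DX|([0,1))=1$. All claims follow, existence by the Krylov–Bogoliubov theorem.

For (1.2), we have $\|u\|\le\varphi(u)$ for $u$ of mean zero. Itô's formula, (2.4) with $v=0$ and Young's inequality give, for $k\ge2$,
$$\mathbb E\|X^n_t\|^k+\mathbb E\int_0^t\|X^n_s\|^{k-2}\varphi(X^n_s)\,ds\le\mathbb E\|x_0\|^k+C_kt. \tag{2.6}$$
By Fatou's lemma this also holds for $X$. The mean-zero sublevel sets of $\varphi$ are compact, so an invariant law exists.

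Let $\mu$ be any invariant law and $g(u):=\|u\|^{k-2}\varphi(u)$. Using (2.6) for deterministic initial conditions, we get
$$\int g\wedge N\,d\mu\le\int\big(C_k+t^{-1}\|u\|^k\big)\wedge N\,\mu(du).$$
Letting $t\to\infty$ and then $N\to\infty$ shows that $\int g\,d\mu\le C_k$. Thus $\varphi(X)$ and all powers of $\|X\|$ are integrable. Now (2.6) provides the uniform integrability needed for (2.5). ∎

## 3. Anomalous scaling

In this section $X$ is a stationary solution of either equation, and $H\in(0,1)$ is arbitrary. We measure the slope and the curvature of $X$ at scale $\ell$ by
$$B:=\ell\,\gamma_\ell*DX,\qquad A:=\ell^2(\gamma_\ell*DX)',\qquad R:=\sqrt{A^2+B^2}.$$

**Theorem 4.** *There is a $c_1\in(0,\infty)$ with $S_1(|DX|,\ell)=c_1\ell$. For each $q\in(0,1)$ there is a $\kappa>0$ such that*
$$\ell^{(1+2H)q}\lesssim S_q(|DX|,\ell)\lesssim\ell^{q+\kappa}\qquad\forall\ell\in(0,1]. \tag{3.1}$$
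*Almost surely, $DX$ is nonzero and is carried by a set of Hausdorff dimension at most $1-\kappa/(1-q)$.*

*Proof.* It suffices to consider $\ell\le\ell_0$ for some small $\ell_0$.

*Step 1: Upper bound.* Let $\mu^\pm_\ell:=\gamma_\ell*(DX)^\pm$ and
$$Z(\ell):=\sum_\pm\langle(\mu_\ell^\pm)^q\rangle .$$
By Lemma 13, $S_q(|DX|,\ell)\asymp\ell^qZ(\ell)$. Since $\ell\partial_\ell\gamma_\ell=\ell^2\gamma_\ell''$, integration by parts and Tonelli's theorem show that $Z$ is locally absolutely continuous, with
$$\ell Z'(\ell)=q(1-q)\sum_\pm\big\langle(\mu_\ell^\pm)^{q-2}\,|\ell\,\partial_x\mu^\pm_\ell|^2\big\rangle .$$
Terms with $(DX)^\pm=0$ are omitted here. Hölder's inequality therefore gives
$$\ell^{-q}\langle|A|^q\rangle\le\sum_\pm\langle|\ell\,\partial_x\mu^\pm_\ell|^q\rangle\lesssim(\ell Z')^{q/2}\,Z^{1-q/2}. \tag{3.2}$$
By Proposition 5 (i) below, subadditivity of $s\mapsto s^q$ and Jensen's inequality,
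$$\ell^{-q}\langle R^q\rangle\ge\langle|\gamma_\ell*DX|^q\rangle\ge\langle(\gamma_\ell*|DX|)^q\rangle-C_0\ell^{2Hq}\ge\tfrac12Z-C_0\ell^{2Hq}.$$

Suppose that $Z(\ell)\ge4C_0\ell^{2Hq}$. Then $\langle R^q\rangle\ge\frac14\ell^qZ$. By Proposition 5 (ii) we can fix $\delta>0$, independently of $\ell$, such that $\langle R^q1_{\{|A|\le\delta R\}}\rangle\le\frac18\ell^qZ$. It follows that $\langle|A|^q\rangle\ge\frac18\delta^q\ell^qZ$. By (3.2), there is a $\kappa\in(0,2Hq]$ such that
$$\ell Z'(\ell)\ge\kappa Z(\ell)\qquad\text{for a.e. }\ell\le\ell_0\text{ with }Z(\ell)\ge4C_0\ell^{2Hq}.$$
Hence $\ell^{-\kappa}Z(\ell)$ is non-decreasing on every interval on which it exceeds $4C_0$. On $(0,\ell_0]$ it is therefore bounded by $\max(4C_0,\ell_0^{-\kappa}Z(\ell_0))$. This is the upper bound in (3.1), and the dimension bound follows from Lemma 14.

*Step 2: Lower bound.* For (1.3), we have $DX\neq0$, and the lower bound is contained in Theorem 7, whose proof does not use this section.

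For (1.2), fix a nonzero $f\in C_c^\infty(0,1)$ with $\int f=0$, and set
$$U_t:=\ell^{-1}\int f\big((a-x)/\ell\big)X_t(a)\,da .$$
Then $|U_t|\lesssim|DX_t|((x,x+\ell])$. Since $|z|\le1$ in (2.2), we have $|U_t-U_0-G_t|\le Ct/\ell$, where $G_t$ is Gaussian and independent of $U_0$. By (2.1), its variance is at least $ct\ell^{2H}$. Using stationarity and choosing $t=s\ell$, we obtain
$$\mathbb P(|U_0|\le s)\lesssim\frac{s+t/\ell}{\sqrt t\,\ell^H}\lesssim\Big(\frac s{\ell^{1+2H}}\Big)^{1/2}\qquad\forall s>0 .$$
This gives the lower bound in (3.1), and shows that $DX\ne0$ almost surely.

Finally, $S_1(|DX|,\ell)=\ell\,\mathbb E|DX|([0,1))$ by Fubini's theorem. ∎

**Proposition 5.** *Let $q\in(0,1)$. There are $C,\ell_0>0$ such that, for all $\ell\le\ell_0$ and $\delta\in(0,1]$:*

(i) $\big\langle\gamma_\ell*|DX|-|\gamma_\ell*DX|\big\rangle\le C\ell^{2H}$.

(ii) $\big\langle R^q\,1_{\{|A|\le\delta R\}}\big\rangle\le C\delta\,S_q(|DX|,\ell)$.

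*Proof.* We compute with $u=X^n_t$, where $X^n_0=P_nX_0$ and $2^{-n}\le\ell$, and then let $n\to\infty$.

*Step 1: Weighted energy balance.* Fix $\alpha\in[0,\frac12)$ and $\tau>0$. Let $\theta(h):=\frac1{2\ell}e^{-|h|/\ell}$, and define the local energy and the associated weight by
$$V(x):=\tau+\iint\theta(x-b)\,\theta(h)\,|\delta_hu(b)|^2\,db\,dh,\qquad\Psi:=\theta*V^\alpha .$$
Since $|\theta'|\le\theta/\ell$, we have $|V'|\le V/\ell$. Consequently,
$$|\Psi'|\le\frac\alpha\ell\Psi,\qquad V(x)^\alpha\le2e^{|x-a|/\ell}\,\Psi(a). \tag{3.3}$$
Define the weighted dissipation
$$\mathcal D:=\int_{[0,1)}\int_{\mathbb R}\big(\Psi(a)+\Psi(b)\big)\,\theta(a-b)\,|z(a)-z(b)|\,db\,|Du|(da).$$

*Claim:* With a constant independent of $\tau$,
$$\limsup_{n\to\infty}\mathbb E\int_0^1\mathcal D_t\,dL_t\le C\ell^{2H}\langle V^\alpha\rangle, \tag{3.4}$$
where $V$ on the right-hand side is evaluated at $X$.

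To see this, apply Itô's formula to $\Phi(u):=\frac1{1+\alpha}\int_0^1V^{1+\alpha}dx$. We have $\mathbb E|\delta_hP_nW_1(b)|^2\lesssim(|h|+\ell)^{2H}$. Hence the Itô correction of $V(x)$ is at most $C\ell^{2H}dt$, and its quadratic variation is at most $C\ell^{2H}V(x)\,dt$. The second-order terms in $d\Phi$ are thus bounded by $C\ell^{2H}\int_0^1V^\alpha dx\,dt$.

The coefficient of $dL$ in $d\Phi$ is
$$2\int_{\mathbb R}\theta(h)\int_0^1\Psi\,\delta_hu\,\partial_x\delta_hz\,db\,dh=-2I_1-2I_2,$$
where we have integrated by parts and set
$$I_1:=\int\theta(h)\int_{[0,1)}\Psi\,\delta_hz\;D\delta_hu(db)\,dh,\qquad I_2:=\int\theta(h)\int_0^1\Psi'\,\delta_hu\,\delta_hz\,db\,dh .$$
The inner integral in $I_1$ equals
$$\int_{[0,1)}\Big[\Psi(a-h)\big(z(a)-z(a-h)\big)+\Psi(a)\big(z(a)-z(a+h)\big)\Big]Du(da).$$
By (2.3) this gives $I_1=\mathcal D$.

To estimate $I_2$, write $b'=b+h$ and note that
$$|u(b')-u(b)|\,|z(b')-z(b)|\le\int_{a\text{ between }b,\,b'}\big(|z(a)-z(b)|+|z(a)-z(b')|\big)\,|Du|(da).$$
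In the first summand we fix $a,b$ and integrate over those $b'$ for which $a$ lies between $b$ and $b'$. In the second we fix $a,b'$ and integrate over $b$ in the same way. By (3.3), these integrals are
$$\int\Psi(b)\theta(b'-b)\,db'=\ell\,\Psi(b)\,\theta(a-b),\qquad\int\Psi(b)\theta(b'-b)\,db\le\frac\ell{1-\alpha}\,\Psi(a)\,\theta(a-b').$$
Using $|\Psi'|\le\alpha\Psi/\ell$ and periodicity, we get $|I_2|\le\frac\alpha{1-\alpha}\mathcal D$. Altogether,
$$\mathbb E\,\Phi(X^n_1)+2\,\frac{1-2\alpha}{1-\alpha}\,\mathbb E\int_0^1\mathcal D_t\,dL_t\le\mathbb E\,\Phi(X^n_0)+C\ell^{2H}\,\mathbb E\int_0^1\!\!\int_0^1V^\alpha\,dx\,dt .$$
The claim now follows from (2.5).

*Step 2: Proof of (i).* For (1.3) the left-hand side vanishes. For (1.2), we have $|z|\le1$ and $z\,Du=|Du|$. Therefore
$$\begin{aligned}\big(\gamma_\ell*|Du|-|\gamma_\ell*Du|\big)(x)&\le\big(\gamma_\ell*|Du|-(\gamma_\ell*z)(\gamma_\ell*Du)\big)(x)\\&=\iint\gamma_\ell(x-a)\gamma_\ell(x-b)\,|z(a)-z(b)|\,db\,|Du|(da).\end{aligned}$$
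Since $\gamma_\ell*\gamma_\ell\lesssim\theta$, the integral of this expression over $x\in(0,1)$ is at most $C\mathcal D$, with $\alpha=0$. We conclude by (3.4), lower semicontinuity of the total variation and Fatou's lemma.

*Step 3: Proof of (ii).* We adapt the occupation time argument behind Tanaka's formula. Take $\alpha=q/2$, and define on $\mathbb R^2$
$$N(A,B):=\sqrt{A^2+\delta^2R^2},\qquad G(A,B):=\delta R^{1+q}N .$$
The function $G$ is homogeneous of degree $2+q$ and smooth away from the origin, so it is $C^2$. The function $N$ is convex, with $N\le2R$, $|\nabla N|\le2$ and $\Delta N=(1+\delta^2)\delta^2R^2/N^3$. Hence
$$|\nabla G|\le C\delta R^{1+q},\qquad D^2G=\delta R^{1+q}D^2N+O(\delta R^q).$$

Let $\Gamma^n(x)\,dt$ be the covariation matrix of $(A(x),B(x))$. As $n\to\infty$ it converges, uniformly in $x$, to the corresponding matrix for the noise $W$. Apply (2.1) to linear combinations of $\gamma_1'$ and $\gamma_1''$. This shows that $c\ell^{2H}\le\Gamma^n(x)\le C\ell^{2H}$ as matrices, for $\ell\le\ell_0$ and $n$ large. Thus
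$$\operatorname{tr}(\Gamma^nD^2G)\ge\ell^{2H}R^q\big(c\,(\delta R/N)^3-C\delta\big). \tag{3.5}$$

Next we bound the drift $v:=(\ell^2\gamma_\ell'''*z,\ \ell\gamma_\ell''*z)$ of $(A,B)$. Derivatives of $\gamma_\ell$ have integral zero, and $\ell^j|\gamma_\ell^{(j)}|\lesssim\gamma_{2\ell}$ for $j\le3$. So, for every $a\in\mathbb R$,
$$|v(x)|\lesssim\frac1\ell\int\gamma_{2\ell}(x-b)\,|z(b)-z(a)|\,db,\qquad R(x)\lesssim\ell\,(\gamma_{2\ell}*|Du|)(x).$$
We also have $R\lesssim\sqrt V$. Indeed, for $k=\ell\gamma_\ell'$ or $k=\ell^2\gamma_\ell''$,
$$k*u(x)=-\iint k(x-b)\,\theta(x-b-h)\,\delta_hu(b)\,db\,dh,$$
and $|k(x-b)|\,\theta(x-b-h)\lesssim\theta(x-b)\theta(h)$, so that the Cauchy–Schwarz inequality applies. Finally,
$$\int e^{|x-a|/\ell}\gamma_{2\ell}(x-a)\gamma_{2\ell}(x-b)\,dx\lesssim\theta(a-b).$$
Combining these bounds with (3.3) yields
$$\int_0^1|\nabla G\cdot v|\,dx\lesssim\delta\int_0^1V^\alpha R\,|v|\,dx\lesssim\delta\,\mathcal D. \tag{3.6}$$

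Now apply Itô's formula to $\int_0^1G(A,B)\,dx$ on the time interval $[0,1]$, take expectations and let $n\to\infty$. By (2.5), the initial and final values cancel. From (3.4)–(3.6) we obtain
$$\big\langle R^q(\delta R/N)^3\big\rangle\le C\delta\langle V^\alpha\rangle .$$
On the set $\{|A|\le\delta R\}$ we have $N\le\sqrt2\,\delta R$. Moreover, Minkowski's inequality gives
$$\sqrt{V(x)}\le\sqrt\tau+C\sum_{j\in\mathbb Z}e^{-|j|/4}\,|DX|\big((x+j\ell,x+(j+1)\ell]\big).$$
Hence $\langle V^\alpha\rangle\le\tau^\alpha+CS_q(|DX|,\ell)$. Letting $\tau\to0$ proves (ii). ∎

**Remark 6.**

(i) The ordinary increments scale anomalously as well. Indeed, $\langle|\delta_\ell X|^q\rangle\le S_q(|DX|,\ell)$, while $\ell^{-1}\langle|\delta_\ell X|\rangle\to c_1$.

(ii) For (1.2), the proof uses the specific form of $\sigma$ only through $\sigma(h)\sim|h|^{2H}$ as $h\to0$. It thus also covers $\sigma(h)=h(1-h)$ on $[0,1]$. In that case $\partial_xX$ solves the sign fast diffusion equation driven by a multiple of mean-zero space-time white noise.

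## 4. An exact scaling law

From now on, $X$ is a stationary solution of (1.3). Let $F(y):=\inf\{x:X(x)>y\}$ and $\rho:=DF$. Then $\rho$ is the image of Lebesgue measure on $\mathbb R$ under $X$. It is periodic, with mass one in each period.

**Theorem 7.** *For all $H\in(0,1)$ and $r\in[0,1)$,*
$$\int_0^1\sigma(h)\,\big\langle1_{\{\delta_hX\le r\}}\big\rangle\,dh=\bar\sigma\,r. \tag{4.1}$$
*Consequently, $X$ is almost surely strictly increasing, and for $r,\ell\in(0,1]$ and $q>0$,*
$$S_{2+2H}(\rho,r)\asymp r^2,\qquad S_q(DX,\ell)\gtrsim\ell^{(1+2H)q}.$$

*Proof.* For $k\in\mathbb Z\setminus\{0\}$, let $e_k:=\int_0^1e^{2\pi ikX(x)}dx$. By Proposition 8 below, the drift of $|e_k|^2$ equals
$$-4\pi^2k^2\int_0^1\!\!\int_0^1\sigma(h)\,e^{2\pi ik\,\delta_hX(x)}\,dx\,dh .$$
Its expectation vanishes by stationarity. Thus the image of the measure $\sigma(h)\,dh\,dx\,d\mathbb P$ under $\delta_hX(x)\bmod1$ is uniform on $\mathbb T$, with total mass $\bar\sigma$. Since $0\le\delta_hX\le1$, this proves (4.1).

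Taking $r=0$ shows that $X$ is strictly increasing, so that $\rho$ has no atoms. As $\delta_hX$ increases with $h$, (4.1) also gives $\langle1_{\{\delta_\ell X\le r\}}\rangle\lesssim r\ell^{-1-2H}$. This implies the lower bound for $S_q(DX,\ell)$.

The set $\{h>0:\delta_hX(x)\le r\}$ is an interval starting at $0$, of length $\rho((X(x),X(x)+r])$. Moreover, $\int_0^s\sigma\asymp s^p$ for $s\in[0,1]$, where $p:=1+2H$. Hence (4.1) yields
$$\mathbb E\int_{[0,1)}\rho((y,y+r])^p\,\rho(dy)\asymp r .$$
For $I=(y_0,y_0+r]$ we have
$$\frac{\rho(I)^{p+1}}{p+1}\le\int_I\rho((y,y+r])^p\,\rho(dy)\le\rho((y_0,y_0+2r])^{p+1}.$$
Integrating over $y_0\in(0,1)$ and using Lemma 13 gives $S_{p+1}(\rho,r)\asymp r^2$. ∎

**Proposition 8.** *For every $f\in C^\infty(\mathbb T)$,*
$$d\int_0^1f(X_t)\,dx=\frac{\bar\sigma}2\int_0^1f''(X_t)\,dx\,dt+\big(f'(X_t),dW_t\big).$$

*Proof.* Apply Itô's formula to $\int_0^1f(X^n_t)\,dx$. The function $f'(X^n_t)$ is a periodic step function, and it can only jump where $X^n_t$ does. At these points $z_t=0$. Therefore
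$$\big(f'(X^n_t),\partial_xz_t\big)=-\int_{[0,1)}z_t\,D\big[f'(X^n_t)\big]=0,$$
and the reflection term drops out. The Itô correction is $\frac12\int_0^1f''(X^n_t)\,\mathbb E|P_nW_1(x)|^2dx\,dt$, and $\mathbb E|P_nW_1(x)|^2\to\bar\sigma$ uniformly in $x$. It remains to let $n\to\infty$. ∎

## 5. The log-normal law

Throughout this section,
$$\zeta(q):=q-Hq(q-1).$$

### 5.1. The inverse function

**Theorem 9.** *For each $\varepsilon\in(0,1)$ there is an $H_0>0$ with the following property. If $H\le H_0$, $X$ is a stationary solution of (1.3) and $\varepsilon\le q\le\varepsilon^{-1}H^{-1/2}$, then*
$$r^{\zeta(q)+\varepsilon Hq|q-1|}\lesssim S_q(\rho,r)\lesssim r^{\zeta(q)-\varepsilon Hq|q-1|}\qquad\forall r\in(0,1].$$

Note that $\zeta(2+2H)=2+O(H^2)$, in agreement with Theorem 7.

*Proof.* Let $\rho_r:=\gamma_r*\rho$ and $Z(r):=\langle\rho_r^q\rangle$. By Lemma 13, $S_q(\rho,r)\asymp r^qZ(r)$. Define a probability measure on $\Omega\times(0,1)$ and a random variable by
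$$d\mathbb Q:=Z(r)^{-1}\rho_r(y)^q\,d\mathbb P\,dy,\qquad m:=\frac{r\rho_r'(y)}{\rho_r(y)}.$$
From $r\partial_r\rho_r=r^2\rho_r''$ and integration by parts we get
$$\frac{d\log Z}{d\log r}=-q(q-1)\,\mathbb E_{\mathbb Q}[m^2].$$
The claim follows by integrating the estimate of Proposition 10 below. ∎

**Proposition 10.** *For each $\varepsilon\in(0,1)$ there are $H_0,r_0>0$ such that*
$$\big|\mathbb E_{\mathbb Q}[m^2]-H\big|\le\varepsilon H$$
*for all $H\le H_0$, $r\le r_0$, $q\in[\varepsilon,\varepsilon^{-1}H^{-1/2}]$ and all stationary solutions of (1.3).*

*Proof.* In this proof constants depend only on $\varepsilon$. We assume $r\le1$ and $H\le\varepsilon/16$. For given $X$ and $y$, set
$$Y(x):=\frac{X(x)-y}r,\qquad M:=\int_{\mathbb R}e^{-Y^2/2}dx=\sqrt{2\pi}\,r\rho_r(y),\qquad\nu(dx):=\frac{e^{-Y(x)^2/2}}M\,dx .$$
Then $\nu$ is a probability measure on $\mathbb R$, and $m=\nu[Y]$. Under $\nu^{\otimes2}(dx,dx')$ we write $Y=Y(x)$, $Y'=Y(x')$ and $\mathsf d=\mathsf d(x-x')$. Define
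$$\chi:=\frac{1-(\mathsf d/M)^{2H}}H\,YY',\qquad\bar\chi:=\nu^{\otimes2}[\chi].$$

*Step 1: An exact identity.* We claim that
$$\mathbb E_{\mathbb Q}[m^2]=H\,\mathbb E_{\mathbb Q}[\bar\chi]. \tag{5.1}$$
Apply Proposition 8 to the periodization of $\gamma_r(\cdot-y)$. It shows that $\rho_r(y)$ has drift $\frac{\bar\sigma}2\rho_r''(y)$ and quadratic variation $\big(\bar\sigma\rho_r'(y)^2-\mathcal S(y)\big)dt$, where
$$\mathcal S(y):=\iint_{\mathbb R^2}\sigma(x-x')\,\gamma_r'(X(x)-y)\,\gamma_r'(X(x')-y)\,dx\,dx'=\frac{\rho_r(y)^2}{r^2}\,\nu^{\otimes2}\big[\mathsf d^{2H}YY'\big].$$
For fixed $r$, the function $\rho_r$ takes values in a deterministic compact subset of $(0,\infty)$. For any $G\in C^2(0,\infty)$, Itô's formula and stationarity therefore give
$$0=\big\langle\bar\sigma G'(\rho_r)\rho_r''+G''(\rho_r)\big(\bar\sigma\rho_r'^2-\mathcal S\big)\big\rangle=-\big\langle G''(\rho_r)\,\mathcal S\big\rangle .$$
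The terms containing $\bar\sigma$ have cancelled by integration by parts in $y$. Choose $G''(s)=s^{q-2-2H}$. Since $M$ is proportional to $\rho_r$, we find
$$\mathbb E_{\mathbb Q}\,\nu^{\otimes2}\big[(\mathsf d/M)^{2H}YY'\big]=0 .$$
As $\nu^{\otimes2}[YY']=m^2$, this is (5.1).

*Step 2: Uniform integrability.* Let
$$\Lambda:=\nu\big[e^{Y^2/4}\big]=\sqrt2\,\rho_{\sqrt2r}(y)/\rho_r(y)\ge1 .$$
We claim that
$$\nu^{\otimes2}[\chi^2]\le C\Lambda^\varepsilon,\qquad\mathbb E_{\mathbb Q}[\Lambda^\varepsilon]\le C. \tag{5.2}$$
By Jensen's inequality, $\nu[e^{\varepsilon Y^2/4}]\le\Lambda^\varepsilon$.

On $\{\mathsf d\le M\}$ we have $\chi^2\le2(Y^4+Y'^4)\log_+^2(M/\mathsf d)$. The projection of $\nu$ to $\mathbb T$ has density
$$M^{-1}\sum_{j\in\mathbb Z}e^{-(Y(x)+j/r)^2/2}\le C/M .$$
Since $\mathsf d(h)\ge\frac2\pi\operatorname{dist}(h,\mathbb Z)$, it follows that $\int\log_+^2(M/\mathsf d(x-x'))\,\nu(dx')\le C$ for every $x$. This region thus contributes at most $C\nu[Y^4]\le C\Lambda^\varepsilon$.

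On $\{\mathsf d>M\}$, let $T:=\max(|Y|,|Y'|)$. Since $X$ is monotone, $|Y(\cdot)|\le T$ between $x$ and $x'$. Hence $\mathsf d\le|x-x'|\le Me^{T^2/2}$, and
$$\chi^2\le T^8e^{2HT^2}\le Ce^{\varepsilon T^2/4}.$$
This proves the first bound in (5.2).

For the second, note that $\mathbb E_{\mathbb Q}[\Lambda^q]=2^{q/2}Z(\sqrt2r)/Z(r)$. If $q\in[\varepsilon,1]$, this is bounded by Lemma 13. If $q\ge1$, then $Z(\sqrt2r)\le Z(r)$ by convexity, so that $\mathbb E_{\mathbb Q}[\Lambda]\le\sqrt2$.

From (5.1) and (5.2) we conclude that
$$\mathbb E_{\mathbb Q}[\bar\chi^2]\le C,\qquad\mathbb E_{\mathbb Q}[m^2]\le CH. \tag{5.3}$$

*Step 3: The local profile is almost flat.* Let
$$g(t):=\frac{\rho_r(y+rt)}{\rho_r(y)}=e^{-t^2/2}\,\nu\big[e^{tY}\big],\qquad\mathcal I:=\int_{-1}^1g(t)^{q-2}g'(t)^2\,dt .$$
By translation invariance of $dy$ and (5.3), we have $\mathbb E_{\mathbb Q}[\mathcal I]=2\,\mathbb E_{\mathbb Q}[m^2]\le CH$. So, for $K\ge1$, the event
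$$\mathcal G_K:=\{\Lambda\le K,\ \mathcal I\le KH\}$$
satisfies $\mathbb Q(\mathcal G_K^c)\le CK^{-\varepsilon}$. On $\mathcal G_K$ and for $|t|\le\varepsilon^2/K$, the Cauchy–Schwarz inequality gives
$$|g(t)^{q/2}-1|\le\frac q2\sqrt{KH|t|}\le\frac q2\,\varepsilon\sqrt H\le\frac12 .$$
Taking logarithms, we get
$$|\log g(t)|\le2\sqrt H\qquad\text{for }|t|\le\varepsilon^2/K. \tag{5.4}$$

*Step 4: Evaluation on flat profiles.* We claim that, for fixed $K$,
$$\sup_{\mathcal G_K}|\bar\chi-1|\to0\qquad\text{as }H,r\to0, \tag{5.5}$$
uniformly in $q$ and in the solution. This is a deterministic statement. Consider any sequence of data $(H,r,X,y)$ with $H,r\to0$ and $X\in\mathcal K$, along which $\Lambda\le K$ and (5.4) holds.

By (5.4), $\nu[e^{tY}]\to e^{t^2/2}$ for $t$ in a neighbourhood of $0$. Hence the law of $Y$ under $\nu$ converges weakly to the standard Gaussian law. Let $\lambda$ be the image of $dx/M$ under $Y$. It has density $e^{s^2/2}$ with respect to the law of $Y$. Thus, for every fixed $T$,
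$$\lambda(J)-|J|/\sqrt{2\pi}\to0\qquad\text{uniformly over intervals }J\subset[-T,T].$$
By monotonicity of $X$, the number $|x-x'|/M$ lies between the $\lambda$-measures of the open and the closed interval with endpoints $Y,Y'$.

Also, $M\lambda([-T,T])=\rho([y-Tr,y+Tr])\le1$ as soon as $2Tr<1$. Since $T$ is arbitrary, $M\to0$. It follows that
$$\mathsf d/M-|Y-Y'|/\sqrt{2\pi}\to0\qquad\text{uniformly on }\{|Y|,|Y'|\le T\}.$$
Moreover, $(1-s^{2H})/H\to-2\log s$ locally uniformly on $(0,\infty)$. Therefore $\chi$ converges in law, under $\nu^{\otimes2}$, to
$$-2\,\xi\xi'\log\big(|\xi-\xi'|/\sqrt{2\pi}\big),$$
where $\xi,\xi'$ are independent standard Gaussians. By (5.2), the expectations converge as well.

The variables $\xi_\pm:=(\xi\pm\xi')/\sqrt2$ are again independent standard Gaussians, and $2\xi\xi'=\xi_+^2-\xi_-^2$. Hence
$$\lim\bar\chi=\mathbb E\big[(\xi_-^2-1)\log|\xi_-|\big]=-\int\big(s\gamma_1(s)\big)'\log|s|\,ds=1 .$$
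This proves (5.5).

*Step 5: Conclusion.* By (5.3) and the Cauchy–Schwarz inequality,
$$\big|\mathbb E_{\mathbb Q}[\bar\chi]-1\big|\le\sup_{\mathcal G_K}|\bar\chi-1|+CK^{-\varepsilon/2}.$$
Choose first $K$ large and then $H_0,r_0$ small, so that the right-hand side is at most $\varepsilon$. The proposition follows from (5.1). ∎

### 5.2. The solution

We now pass from $F$ back to $X$. The argument is a quantitative form of the inversion formula for multifractal measures [20].

**Theorem 11.** *For each $q\in(0,1)$ and $\eta>0$ there is an $H_0>0$ such that, for $H\le H_0$, every stationary solution of (1.3) satisfies*
$$\ell^{\zeta(q)+\eta H}\lesssim\mathbb E\int_0^1|X(x+\ell)-X(x)|^q\,dx\lesssim\ell^{\zeta(q)-\eta H}\qquad\forall\ell\in(0,1].$$

*Proof.* We may assume $\eta<\frac12\min(q,1-q)$, and it suffices to prove the bounds for small $\ell$, with $3\eta$ in place of $\eta$. Let $\varepsilon:=\eta^2/4$. By Theorem 9, for small $H$,
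$$r^{\zeta(p)+\varepsilon H}\lesssim S_p(\rho,r)\lesssim r^{\zeta(p)-\varepsilon H}\qquad\forall p\in[\varepsilon,1],\ r\in(0,1]. \tag{5.6}$$
The planar set $\{(x,y):X(x)<y<\min(X(x+\ell),X(x)+r)\}$ is invariant under translation by $(1,1)$. Computing its area per period by vertical and by horizontal slices gives
$$J(\ell,r):=\big\langle\min(\delta_\ell X,r)\big\rangle=\big\langle\min(\delta_rF,\ell)\big\rangle. \tag{5.7}$$

*Step 1: Upper bound.* Let $p:=1-\zeta(q)+\eta H$. By (5.7), we have $J\le\ell^{1-p}S_p(\rho,r)$ and $J\le\ell$. Hence
$$\langle(\delta_\ell X)^q\rangle=q(1-q)\int_0^\infty J(\ell,r)\,r^{q-2}\,dr\lesssim\ell^{1-p}\int_0^1r^{q-2+\zeta(p)-\varepsilon H}\,dr+\ell .$$
The last integral is finite for small $H$, because
$$q-1+\zeta(p)-\varepsilon H=(\eta-\varepsilon)H+O(H^2)>0 .$$

*Step 2: Lower bound.* Now let $p:=1-q$. Define $r$ by $\ell=r^{\zeta'(p)}$, and set $\lambda:=r^{-2\eta H}$ and $U:=\delta_rF$. Since $\zeta(p\pm\eta)=\zeta(p)\pm\eta\zeta'(p)-\eta^2H$, the upper bound in (5.6) gives
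$$\big\langle U^p1_{\{U\notin[\ell/\lambda,\,\lambda\ell]\}}\big\rangle\le(\lambda\ell)^{-\eta}S_{p+\eta}(\rho,r)+(\ell/\lambda)^\eta S_{p-\eta}(\rho,r)\lesssim r^{\zeta(p)+3\varepsilon H}.$$
For small $r$ this is negligible compared with $\langle U^p\rangle\gtrsim r^{\zeta(p)+\varepsilon H}$.

If $U\in[\ell/\lambda,\lambda\ell]$, then $U^p\le\lambda\ell^{-q}\min(U,\ell)$. By (5.7), it follows that $J(\ell,r)\gtrsim\lambda^{-1}\ell^qr^{\zeta(p)+\varepsilon H}$. Therefore
$$\langle(\delta_\ell X)^q\rangle\ge r^{q-1}J(\ell,r)\gtrsim\ell^q\,r^{Hq(1-q)+(2\eta+\varepsilon)H}.$$
Since $r=\ell^{1+O(H)}$, the right-hand side is at least $\ell^{\zeta(q)+3\eta H}$ for small $H$. ∎

**Corollary 12.** *Let $\varepsilon\in(0,1)$ and let $H$ be sufficiently small. Then every stationary solution of (1.3) almost surely has the following properties.*

(i) *$\rho$ is carried by a set of Hausdorff dimension at most $1-(1-\varepsilon)H$, and it charges no set of dimension less than $1-(1+\varepsilon)H$.*

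(ii) *$F$ is Hölder continuous with exponent $1-(2+\varepsilon)\sqrt H$.*

(iii) *$DX$ is carried by a set of Hausdorff dimension at most $1-(1-\varepsilon)H$.*

*Proof.* The upper bound in Theorem 9 has the form $r^{1+(q-1)\beta}$ with $\beta=1-(1\pm\varepsilon)Hq$, the sign being that of $q-1$. We apply Lemma 14. Letting $q\to1$ from either side gives (i), and the choice $q=H^{-1/2}$ gives (ii). For (iii), use Theorem 11 with $q=1-\varepsilon/2$ and $\eta=\varepsilon^2/4$. ∎

## Appendix A. Structure functions of random measures

Let $\mu\ge0$ be a random, periodic, locally finite measure on $\mathbb R$.

**Lemma 13.** *For $q>0$ and $\ell>0$,*
$$S_q(\mu,\ell)\le S_q(\mu,2\ell)\lesssim S_q(\mu,\ell),\qquad S_q(\mu,\ell)\asymp\ell^q\big\langle(\gamma_\ell*\mu)^q\big\rangle .$$
*The constants depend only on $q$, and they are uniform for $q$ in compact subsets of $(0,\infty)$.*

*Proof.* Let $\mu_j(x):=\mu((x+j\ell,x+(j+1)\ell])$, so that $\langle\mu_j^q\rangle=S_q(\mu,\ell)$ for all $j$. We have $\mu((x,x+2\ell])=\mu_0+\mu_1$ and
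$$c\,\mu_0\le\ell\,\gamma_\ell*\mu\le C\sum_je^{-|j|}\mu_j .$$
Now use subadditivity of $s\mapsto s^q$ if $q\le1$, and Minkowski's inequality if $q\ge1$. ∎

**Lemma 14.** *Let $q>0$ and $\beta\ge0$, and suppose that $S_q(\mu,\ell)\lesssim\ell^{1+(q-1)\beta}$ for $\ell\le1$. Then, almost surely:*

(i) *If $q<1$, then $\mu$ is carried by a set of Hausdorff dimension at most $\beta$.*

(ii) *If $q>1$, then $\mu$ charges no set of dimension less than $\beta$, and its distribution function is Hölder continuous with every exponent less than $\beta(q-1)/q$.*

*Proof.* Let $I$ run over the dyadic subintervals of $(0,1]$ of length $2^{-n}$. Each $I$ is contained in $(x,x+2^{1-n}]$ for all $x$ in its left neighbour. Hence
$$\mathbb E\sum_I\mu(I)^q\le2^nS_q(\mu,2^{1-n})\lesssim2^{-n(q-1)\beta}. \tag{A.1}$$

(i): Let $\beta'>\beta$. By (A.1), the intervals with $\mu(I)\le2^{-n\beta'}$ have expected total mass at most $C2^{-n(1-q)(\beta'-\beta)}$, which is summable in $n$. So $\mu$-almost every point lies, for all large $n$, in an interval with $\mu(I)>2^{-n\beta'}$. There are at most $\mu((0,1])\,2^{n\beta'}$ such intervals, which gives the dimension bound.

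(ii): Let $\beta'<\beta$. In the same way, $\mu$-almost every point lies, for all large $n$, in an interval with $\mu(I)\le2^{-n\beta'}$. The mass distribution principle gives the first claim. The second follows from (A.1), Markov's inequality for $\max_I\mu(I)^q$ and the Borel–Cantelli lemma. ∎
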